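\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\MY}{\mathrm{MY}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\title[The optimal range of Miyaoka--Yau type inequalities]{The optimal range of the inequalities of Miyaoka--Yau type for minimal varieties}
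\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a log terminal projective variety of dimension $n$ whose canonical divisor is nef of numerical dimension $\nu\geq 2$, and let $H$ be ample. M\"uller proved that $(2(\nu+1)c_2-\nu c_1^2)\cdot(K_X+\varepsilon H)^{n-2}\geq 0$ for all sufficiently small $\varepsilon>0$. We prove this inequality whenever
\[
\nu(\nu-2)\,\varepsilon\, K_X^{\nu-1}\cdot H^{n-\nu+1}\leq(\nu+2)(n-\nu+1)\,K_X^{\nu}\cdot H^{n-\nu},
\]
and we show that the constant is optimal for all $n\geq\nu\geq3$. Equality anywhere in this range characterises the quasi-\'etale quotients of products of an Abelian variety and a ball quotient. For larger $\varepsilon$ we obtain a chain of weaker inequalities, each with an optimal range, which ends with Miyaoka's inequality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

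\section{Introduction}

\renewcommand{\thethm}{\Alph{thm}}

Let $X$ be a log terminal projective variety of dimension $n$ with nef canonical divisor. Its \emph{numerical dimension} $\nu$ is the largest integer with $K_X^\nu\not\equiv0$. For an integer $m\geq2$ we consider the following combination of orbifold Chern classes:
\[
\MY_m(X):=2(m+1)c_2(X)-m\,c_1(X)^2=K_X^2-2(m+1)\ch_2(X).
\]
Miyaoka's inequality says that $\MY_2(X)$ has non-negative degree with respect to \emph{every} polarisation. The Miyaoka--Yau inequality concerns the class $\MY_n(X)$, but only its degree with respect to $K_X$. For arbitrary $\nu$ one has the following recent result.

\begin{thm*}[M\"uller {\cite[Thm.~A]{Mul26}}]
Suppose that $\nu\geq2$ and let $H$ be an ample Cartier divisor. There is a number $\varepsilon_0>0$ with
\begin{equation}
\MY_\nu(X)\cdot(K_X+\varepsilon H)^{n-2}\geq0 \tag{$\star$}\label{eq-star}
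\end{equation}
for $0\leq\varepsilon<\varepsilon_0$. The left hand side vanishes for some $H$ and some $0<\varepsilon<\varepsilon_0$ exactly when $X$ has a finite quasi-\'etale Galois cover $A\times B$, with $A$ an Abelian variety and $B\cong\B^\nu/\Lambda$ a smooth ball quotient.
\end{thm*}

The proof determines the sign of the lowest non-zero coefficient of \eqref{eq-star}, viewed as a polynomial in $\varepsilon$, and it leaves $\varepsilon_0$ unspecified. When $\nu\geq3$ the higher coefficients can be negative, and \eqref{eq-star} can fail for large $\varepsilon$. In this paper we determine how far from $K_X$ the polarisation may be moved.

\subsection{Summary of main results}

For $H$ ample and $3\leq m\leq\nu$ we put
\[
\varepsilon_m(H):=\frac{(m+2)(n-m+1)}{m(m-2)}\cdot\frac{K_X^m\cdot H^{n-m}}{K_X^{m-1}\cdot H^{n-m+1}},
\]
and we set $\varepsilon_2(H):=\infty$.

\begin{thm}\label{thm-A}
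Let $X$ be a log terminal projective variety of dimension $n$ with $K_X$ nef of numerical dimension $\nu\geq2$, and let $H$ be an ample Cartier divisor. Then
\[
\Big(2(\nu+1)c_2(X)-\nu\,c_1(X)^2\Big)\cdot(K_X+\varepsilon H)^{n-2}\geq0
\]
for every real number $\varepsilon$ with $0\leq\varepsilon\leq\varepsilon_\nu(H)$. Equality holds for some $\varepsilon>0$ in this range if and only if $X$ has a finite quasi-\'etale Galois cover $A\times B$, with $A$ an Abelian variety and $B\cong\B^\nu/\Lambda$ a smooth ball quotient.
\end{thm}

The range depends on two intersection numbers only, and not on $c_2(X)$ or on the singularities of $X$. For instance, if $K_X$ is nef and big and $n\geq3$, then by continuity every nef $\R$-divisor $H$ satisfies
\[
K_X^{n-1}\cdot H\leq\frac{n+2}{n(n-2)}\,K_X^n\quad\Longrightarrow\quad \MY_n(X)\cdot(K_X+H)^{n-2}\geq0 .
\]

The next result covers all remaining values of $\varepsilon$. Note that the Khovanskii--Teissier inequalities give $\varepsilon_\nu(H)<\varepsilon_{\nu-1}(H)<\dots<\varepsilon_2(H)=\infty$.

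\begin{thm}\label{thm-B}
In the situation of Theorem \ref{thm-A}, let $2\leq m\leq\nu$. Then
\[
\MY_m(X)\cdot(K_X+\varepsilon H)^{n-2}\geq0
\]
for every real number $\varepsilon$ with $0\leq\varepsilon\leq\varepsilon_m(H)$.
\end{thm}

The proof also compares consecutive coefficients. By \cite[Thm.~4.1]{Mul26}, a coefficient of \eqref{eq-star} is non-negative if all the preceding ones vanish. For the first coefficient which can be negative we obtain a bound without any vanishing assumption.

\begin{cor}\label{cor-C}
In the situation of Theorem \ref{thm-A}, let $3\leq m\leq\nu$. Then
\[
\frac{\MY_m(X)\cdot K_X^{m-3}\cdot H^{n-m+1}}{K_X^{m-1}\cdot H^{n-m+1}}\ \geq\ -\frac{m}{m+2}\cdot\frac{\MY_m(X)\cdot K_X^{m-2}\cdot H^{n-m}}{K_X^{m}\cdot H^{n-m}}.
\]
\end{cor}

Finally, none of the constants in Theorems \ref{thm-A} and \ref{thm-B} can be increased, even for smooth varieties.

\begin{thm}\label{thm-D}
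Let $3\leq m\leq\nu\leq n$. There is a smooth projective variety $X$ of dimension $n$, with $K_X$ nef of numerical dimension $\nu$, which carries for every $\lambda>1$ an ample divisor $H$ such that
\[
\MY_m(X)\cdot\big(K_X+\lambda\,\varepsilon_m(H)\,H\big)^{n-2}<0 .
\]
\end{thm}

\subsection{Previous results}

The case $m=2$ of Theorem \ref{thm-B} is due to Miyaoka \cite{Miy87}, and to Iwai--Matsumura--M\"uller \cite{IMM24} for log terminal varieties. The latter paper also settles the equality case for $\nu=2$. Thus the new cases are those with $m,\nu\geq3$. The inequality $\MY_n(X)\cdot K_X^{n-2}\geq0$ was proved by Yau \cite{Yau77} for canonically polarised manifolds and was extended to singular minimal varieties in \cite{GKPT19,GT22}.

The closest work is \cite{Mul26}. Our proof of the inequalities is independent of it. For the equality case, we show that one zero in our range forces the polynomial \eqref{eq-star} to vanish identically, and then we apply M\"uller's uniformisation theorem.

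For minimal K\"ahler klt spaces, Zhang--Zhang--Zhang \cite{ZZZ25} prove the inequality $\MY_n(X)\cdot K_X^{i}\cdot\omega^{n-2-i}\geq0$ with $i=\min\{\nu,n-2\}$, and Iwai--Jinnouchi--Zhang \cite{IJZ26} prove Miyaoka's inequality for $K_X+\varepsilon\omega$ with $\varepsilon$ sufficiently small. Bednarek \cite{Bed26} relates such Chern numbers to the geometry of the Iitaka fibration. We are not aware of an earlier result that gives the optimal range of \eqref{eq-star} for any $\nu\geq3$.

\subsection{Main techniques and overview}

As in \cite{Miy87,Lan02,Mul26}, we bound $\ch_2(X)$ by means of a filtration of Simpson's Higgs sheaf $\Omega_X^{[1]}\oplus\cO_X$ \cite{Sim88}. The usual estimate by the maximal slope is too weak here: for the varieties of Theorem \ref{thm-D} that slope is too large well before $\varepsilon$ reaches $\varepsilon_m(H)$. After the preliminaries of Section \ref{sec-prelim}, we replace it by three ingredients.

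In Section \ref{sec-nef} we show that the determinant of a quotient of $\Omega_X^{[1]}$ has a large \emph{nef part}. We use Enoki's Bochner argument \cite{Eno88}, in the regularised form of Guenancia \cite{Gue16}, on Fujita approximations of the kind constructed by Trusiani \cite{Tru26}. We then combine an integral formula of Demailly \cite{Dem02} with Popovici's way of applying the Cauchy--Schwarz inequality to a Monge--Amp\`ere equation \cite{Pop16}.

In Section \ref{sec-hodge} we prove a quantitative Hodge index theorem for a truncation of $(K_X+\varepsilon H)^{n-2}$. This is the source of the constant in $\varepsilon_m(H)$. The statement is in the spirit of the Hodge--Riemann pairs of Pavel--Ross--Toma \cite{PRT25}.

In Section \ref{sec-proofs} we realise the truncated class on a projective bundle, a device familiar from the study of Segre classes (compare \cite{PRT25}), and run an induction along the filtration in which the polarisation changes at each step. This gives Theorems \ref{thm-A} and \ref{thm-B} and Corollary \ref{cor-C}. Theorem \ref{thm-D} is proved in Section \ref{sec-examples}.

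\subsection{Notational conventions}

All varieties are complex and all resolutions are projective. We often use the same symbol for a divisor or a form and for its pull-back. Chern classes of reflexive sheaves are the $\Q$-Chern classes of \cite{GKPT19}. A reflexive Higgs sheaf is a reflexive sheaf with a Higgs field over the smooth locus, as in \cite{Lan22}. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $q(x):=q(x,x)$ for a symmetric bilinear form $q$.

\renewcommand{\thethm}{\thesection.\arabic{thm}}

\section{Preliminaries}\label{sec-prelim}

\subsection{Bogomolov's inequality}

Every quadratic form $q$ satisfies, for $r,r'>0$,
\begin{equation}\label{eq-merge}
r\,q(x)+r'q(x')=\frac{q(rx+r'x')}{r+r'}+\frac{rr'}{r+r'}\,q(x-x').
\end{equation}
The following is standard.

\begin{lem}\label{lem-BG}
Let $W$ be a $\Q$-factorial log terminal projective variety of dimension $w$, let $L_1,\dots,L_{w-1}$ be nef $\Q$-divisors and put $\Theta=L_2\cdots L_{w-1}$. Assume that $L_1^2\cdot\Theta>0$. If $\mathcal{G}_i$ are the quotients of the $(L_1\cdot\Theta)$-Harder--Narasimhan filtration of a reflexive Higgs sheaf $\cE$, then
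\[
2\ch_2(\cE)\cdot\Theta\leq\sum_i\frac{c_1(\mathcal{G}_i)^2\cdot\Theta}{\rk\mathcal{G}_i}.
\]
\end{lem}

\begin{proof}
Refine the filtration so that its quotients are stable. By \cite[Lem.~2.13]{IMM24}, $\ch_2(\cE)\cdot\Theta$ is at most the sum of the numbers $\ch_2(\mathcal{G})\cdot\Theta$, where $\mathcal{G}$ runs through the reflexive hulls of these quotients. With respect to a product of nef $\Q$-divisors, the slopes of the subsheaves of $\mathcal{G}$ form a discrete set which is bounded above. Hence $\mathcal{G}$ remains stable when a small multiple of an ample divisor is added to each $L_i$. Bogomolov's inequality for Higgs sheaves and ample polarisations \cite[Thm.~7.6]{Lan22} gives in the limit $2\ch_2(\mathcal{G})\cdot\Theta\leq c_1(\mathcal{G})^2\cdot\Theta/\rk\mathcal{G}$. By \eqref{eq-merge} and the Hodge index theorem, the resulting bound does not decrease when quotients of equal slope are merged.
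\end{proof}

\subsection{Big divisors and Fujita approximations}\label{ssec-big}

Let $G$ be a big $\Q$-divisor on a smooth projective variety $Y_0$ of dimension $n\geq2$. For a prime divisor $E$ on a resolution of $Y_0$, let $\sigma_E(G)$ be the infimum of $\ord_E(D)$ over all effective $\Q$-divisors $D\equiv G$. This is a homogeneous convex function of $G$, invariant under birational pull-back \cite[Ch.~III]{Nak04}. If $E\subseteq Y_0$, every closed positive current in $c_1(G)$ has generic Lelong number at least $\sigma_E(G)$ along $E$ \cite{Bou04}.

Let $k$ run through the positive integers for which $kG$ is integral. If $A_0$ is a sufficiently ample divisor, then $\cO(kG+A_0)\otimes\mathcal{J}(\|kG\|)$ is globally generated for all $k$, and the base ideal of $|pkG|$ lies in $\mathcal{J}(\|kG\|)^p$ for all $p$ \cite[\S\S11.1--11.2]{Laz04}. Hence, on a log resolution $\pi_k\colon Y_k\to Y_0$ of the asymptotic multiplier ideal $\mathcal{J}(\|kG\|)$,
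\begin{equation}\label{eq-fujita}
kG+A_0=M_k+F_k,\qquad M_k\text{ free},\qquad 0\leq\ord_EF_k\leq k\,\sigma_E(G)\ \text{ for all }E.
\end{equation}
The last property shows that $M_k$ is big.

We need approximations for which the relative canonical divisor is negligible. Such \emph{special} Fujita approximations were conjectured to exist by C.~Li and were constructed by Trusiani \cite{Tru26}. We include a proof of the variant that we use. As usual, $\mathbf{B}_+$ denotes the augmented base locus.

\begin{lem}\label{lem-fujita}
Suppose that $G\sim_\Q A_1+B$, where $A_1$ is ample and $B\geq0$ has simple normal crossing support equal to $\mathbf{B}_+(G)$. Then one can choose $\pi_k$ to be an isomorphism over $Y_0\setminus B$, with $\pi_k^{-1}(B)$ a simple normal crossing divisor, and write
\[
\pi_k^*\big(G+\tfrac1kA_0\big)\equiv P_k+N_k
\]
with $\Q$-divisors $P_k$ ample and $N_k\geq0$ supported over $B$, such that $P_k^n\geq\frac12A_1^n$ and
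\[
\big(N_k+K_{Y_k/Y_0}+\pi_k^*B\big)\cdot P_k^{n-1}\longrightarrow0\qquad(k\to\infty).
\]
\end{lem}

\begin{proof}
The multiplier ideals are trivial outside $B$, so $\pi_k$ can be chosen as stated. We first take $P_k=M_k/k$ and $N_k=F_k/k\leq\pi_k^*B$. Then $P_k^n\geq A_1^n$. Positive intersection products are continuous on the big cone, and $\langle G^{n-1}\rangle\cdot D=0$ for every prime divisor $D\subseteq\mathbf{B}_+(G)$ \cite[Thms.~B and C]{BFJ09}. Therefore
\[
\pi_k^*B\cdot P_k^{n-1}\leq\big\langle(G+\tfrac1kA_0)^{n-1}\big\rangle\cdot B\longrightarrow0 .
\]
It suffices to find $C$, independent of $k$, such that $a_E:=\ord_EK_{Y_k/Y_0}\leq C\ord_EB$ for every $\pi_k$-exceptional prime divisor $E$ with $E\cdot M_k^{n-1}>0$.

For such $E$, $n$ general sections of $M_k$ define a generically finite morphism $E\to\mathbb{P}^{n-1}$. Its ramification divisor lies in $|K_E+nM_k|_E|$. By Kawamata--Viehweg vanishing it lifts to a divisor $\Gamma\in|K_{Y_k}+E+nM_k|$ which does not contain $E$. The divisor
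\[
\Gamma+nF_k-K_{Y_k/Y_0}-E\ \sim\ \pi_k^*(K_{Y_0}+nkG+nA_0)
\]
is the pull-back of its push-forward, and this push-forward is effective. We may assume that $nA_0-K_{Y_0}$ is ample. Writing $\varsigma(t):=\sigma_E(G+tA_0)$, we obtain
\[
nk\,\varsigma(2/k)\leq n\ord_EF_k-a_E-1\leq nk\,\varsigma(0)-a_E .
\]
Fix a rational $e>0$ with $A_1-eA_0$ ample, so that $\varsigma(-e)\leq\ord_EB$. As $\varsigma$ is convex and non-negative,
\[
a_E\leq2n\,\frac{\varsigma(0)-\varsigma(2/k)}{2/k}\leq2n\,\frac{\varsigma(-e)-\varsigma(0)}{e}\leq\frac{2n}{e}\ord_EB .
\]

It remains to make $P_k$ ample. Choose an effective $\pi_k$-exceptional $\Q$-divisor $E'$ such that $P'=\pi_k^*(A_1+\frac1kA_0)-E'$ is ample. Replace $(P_k,N_k)$ by $(1-s)(P_k,N_k)+s(P',\pi_k^*B+E')$, with $s=s(k)>0$ sufficiently small.
\end{proof}

\section{Nef parts of quotients of the cotangent sheaf}\label{sec-nef}

This section is devoted to the following result.

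\begin{thm}\label{thm-nef-part}
Let $X$ be a $\Q$-factorial log terminal projective variety of dimension $n$ with $K_X$ nef. Let $\cF\subseteq\Omega_X^{[1]}$ be a saturated subsheaf of rank $r$ and let $A$ be an ample $\Q$-divisor. Then on some resolution of $X$ one has
\[
K_X-c_1(\cF)+A\equiv P+N,
\]
where $N$ is effective, $P$ is nef and big, and
\begin{equation}\label{eq-nef-part}
P\cdot K_X^{m-1}\cdot H^{n-m}\geq\frac{m-r}{m}\,K_X^m\cdot H^{n-m}
\end{equation}
for all $1\leq m\leq n$ and all nef divisors $H$ on $X$.
\end{thm}

\begin{rem}
Letting $A$ tend to zero gives a slope bound of the type proposed in \cite[Conj.~3.2]{Mul26}. In Section \ref{sec-proofs} it is essential that the bound holds for the nef divisor $P$, and not just for $P+N$.
\end{rem}

If $r=0$ or $r=n$ one can take $N=0$. So we assume from now on that $0<r<n$.

\begin{notation}\label{not-alpha}
Let $\alpha$ be a rational $r$-form which generates $\det\cF$ at the generic point; it is decomposable. Let $f$ be its divisor of zeros and poles on $X$, so that $f$ represents $c_1(\cF)$. For a prime divisor $E$ on a resolution $Y$ of $X$, let $\ord_E^{\log}\alpha$ be the order of $\alpha$ along $E$ as a rational section of $\Omega_Y^r(\log E)$, and put
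\[
\lambda(E):=\ord^{\log}_E\alpha-\ord_Ef .
\]
If $D$ is the reduced exceptional divisor of a log resolution $Y$, then $K_Y+D$ is pseudo-effective, so every quotient of $\Omega^1_Y(\log D)$ has pseudo-effective determinant \cite[Thm.~1.3]{CP19}. Hence $K_X-f$ is pseudo-effective.
\end{notation}

\subsection{A bound for the negative part}

\begin{prop}\label{prop-sigma}
Let $A$ be an ample $\Q$-divisor on $X$ and put $G:=K_X-f+A$. Then $\sigma_E(G)\leq\lambda(E)$ for every prime divisor $E$ on a resolution of $X$.
\end{prop}

\begin{proof}
We divide the proof into five steps.

\medskip
\emph{Step 1: Choice of a model and of reference metrics.}
\medskip

\noindent
Under birational pull-back, $\mathbf{B}_+$ becomes the union of its preimage and the exceptional locus \cite[Prop.~2.3]{BBP13}. Start from a resolution on which $E$ appears, write $\mathbf{B}_+(G)$ there as the base locus of a multiple of $G$ minus a small ample divisor, and principalise the base ideal. We obtain a resolution $Y_0\to X$ containing $E$, on which $G\sim_\Q A_1+B$ as in Lemma \ref{lem-fujita}, and whose exceptional locus lies in $B$. If $E\not\subseteq B$, then $\sigma_E(G)=0\leq\lambda(E)$. So let $E\subseteq B$, and put $U:=Y_0\setminus B$.

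As $X$ is $\Q$-factorial, there are effective exceptional $\Q$-divisors $B'$ on $Y_0$, with arbitrarily small coefficients, such that $A-B'$ is ample. Let $\omega_0$ be the standard K\"ahler metric of Poincar\'e type on $U$ in the class $c_1(A-B')$. It dominates a K\"ahler form of $Y_0$. On $U$ we can write $\omega_0=\theta_A+dd^c\phi$, where $\theta_A\in c_1(A)$ is smooth on $Y_0$ and
\[
\phi=\sum_j\Big(b'_j\log|s_j|^2-e\log\big(-\log|s_j|^2\big)\Big).
\]
Here the $s_j$ define the components of $B$, the $b_j'\geq0$ are the coefficients of $B'$, and $e>0$ is small. Note that $\phi\to-\infty$ along $B$.

Since $K_X$ is nef, its pull-back to $Y_0$ has a smooth metric with curvature $\eta\geq-\frac14\omega_0$. This metric defines a volume form $\mu$ on $U$ with $dd^c\log\mu=\eta$. As $X$ is log terminal, $\mu$ has $L^p$ density for some $p>1$, and
\begin{equation}\label{eq-klt}
\mu/\omega_0^n\longrightarrow0\quad\text{along }B .
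\end{equation}
Fix a smooth metric on the pull-back of $f$ to $Y_0$, with curvature $\chi$. On $U$ we regard $\alpha$ as a holomorphic section of $\Omega^r\otimes\cO(-f)$, and we write $|\alpha|_\omega$ for its norm with respect to this metric and a K\"ahler metric $\omega$. With $A_0$ as in Section \ref{ssec-big} and a K\"ahler form $\omega_{A_0}\in c_1(A_0)$, put
\[
\theta:=\eta-\chi+\theta_A\in c_1(G),\qquad\theta_k:=\theta+\tfrac1k\omega_{A_0}.
\]
Finally, fix $0<c<1$ so small that $c\,\theta_k\leq\frac14\omega_0$ for all $k\geq1$.

\medskip
\emph{Step 2: Monge--Amp\`ere equations on the Fujita approximations.}
\medskip

\noindent
Fix $k$ and let $Y=Y_k$, $P=P_k$ and $N=N_k$ be given by Lemma \ref{lem-fujita}. Write $K_Y=K_X+\Delta$. Let $E_i$ be the components of $Y\setminus U$, with defining sections $z_i$ and smooth metrics of curvature $\vartheta_i$. For $t>0$ put
\[
\rho_{i}:=\log(|z_i|^2+t),\qquad\tau_{i}:=\rho_{i}-\log|z_i|^2,\qquad T_{i}:=\vartheta_i+dd^c\rho_{i}\geq\frac{t}{|z_i|^2+t}\,\vartheta_i .
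\]
We extend this notation linearly to $\rho_D,\tau_D,T_D$ for divisors $D$ supported on $\sum E_i$. On $U$ we have $dd^c\tau_D=T_D$, and $\tau_D\to0$ in $C^\infty_{\mathrm{loc}}(U)$ as $t\to0$.

Since $P$ is ample, the Aubin--Yau theorem \cite{Yau78} provides $\psi\in C^\infty(Y)$, depending on $t$, with
\begin{equation}\label{eq-MA}
\omega:=\theta_k-T_N+dd^c\psi>0,\qquad\omega^n=e^{c\psi+\tau_\Delta}\mu .
\end{equation}
The function $\varphi=\psi-\rho_N$ is a potential of $\omega$ with respect to a form independent of $t$. It satisfies $\omega^n=e^{c\varphi+\rho_{cN+\Delta}}dV$ for a fixed smooth volume form $dV$, and the coefficients of $cN+\Delta$ are greater than $-1$. Thus the standard estimates apply. The functions $\varphi$ are bounded independently of $t$ \cite{Kol98}, so the densities of $\omega^n$ are bounded in $L^p$ for some $p>1$. Moreover, the $\varphi$ are bounded in $C^\infty_{\mathrm{loc}}(U)$ by the Laplacian estimate of \cite[App.~B]{BBEGZ19} and elliptic regularity. These bounds may depend on $k$.

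Along a sequence $t\to0$, the functions $\psi$ therefore converge on $U$ to a function $\psi_k$. It is $\theta_k$-plurisubharmonic on $Y$, hence on $Y_0$, and $\omega_k:=\theta_k+dd^c\psi_k$ is a K\"ahler metric on $U$ with
\begin{equation}\label{eq-MA-limit}
\omega_k^n=e^{c\psi_k}\mu,\qquad\int_U\omega_k^n=P_k^n .
\end{equation}

Let $\|T_i\|$ be the sum of the absolute values of the eigenvalues of $T_i$ with respect to $\omega$, and fix a K\"ahler form $\omega_Y$ on $Y$. The lower bound for $T_i$ gives
\[
\int_Y\|T_i\|\,\omega^n\leq n\,E_i\cdot P^{n-1}+C\int_Y\frac{t}{|z_i|^2+t}\,\omega_Y\wedge\omega^{n-1}.
\]
By the Chern--Levine--Nirenberg inequality, $\int\big|\log|z_i|^2\big|\,\omega_Y\wedge\omega^{n-1}$ is bounded independently of $t$. So the last term tends to zero, and
\begin{equation}\label{eq-error}
\limsup_{t\to0}\int_Y\|T_i\|\,\omega^n\leq n\,E_i\cdot P^{n-1}.
\end{equation}

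\medskip
\emph{Step 3: Put $u_k:=\log|\alpha|^2_{\omega_k}-(1-c)\psi_k+\phi$. There are numbers $\delta_k\to0$ such that}
\begin{equation}\label{eq-level}
\int_{\{u_k>M\}}\Big(\tfrac12\tr_{\omega_k}\omega_0-n\Big)\,\omega_k^n\leq\delta_k\qquad\text{\emph{for all }}M\in\R .
\end{equation}

\noindent
Let $D$ be a multiple of $B$, independent of $k$, which bounds the poles of $|\alpha|_{\omega_{A_0}}$ on $Y_0$. For $\omega$ and $\psi$ as in \eqref{eq-MA}, the function
\[
u:=\log|\alpha|^2_\omega-(1-c)\psi+\phi-\tau_D
\]
tends to $-\infty$ along $Y\setminus U$ and along the zeros of $\alpha$, and is smooth elsewhere. Where $\alpha\neq0$, let $V=\ker\alpha$, a subspace of codimension $r$ of the tangent space. The Bochner inequality for $\alpha$ reads
\[
\tr_\omega dd^c\log|\alpha|_\omega^2\geq\tr_\omega\chi+\tr_\omega\big(\Ric\omega|_{V^\perp}\big).
\]
By \eqref{eq-MA} we have $dd^c\psi=\omega-\theta_k+T_N$ and $c\,dd^c\psi=-\Ric\omega-\eta-T_\Delta$. Adding up the terms, we find
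\[
\tr_\omega dd^cu\geq\tr_\omega\big({-\Ric\omega}|_V\big)+\tr_\omega\big(\omega_0-\omega-T_{N+\Delta+D}\big).
\]
The same two formulas give
\[
-\Ric\omega=c\,\omega+\eta-c\,\theta_k+T_{cN+\Delta}\geq-\tfrac12\omega_0+T_{cN+\Delta}.
\]
Write $\sum b_iE_i=2N+2|\Delta|+D$, where the absolute value is taken coefficientwise. Then
\[
\tr_\omega dd^cu\geq\tfrac12\tr_\omega\omega_0-n-\sum b_i\|T_i\| .
\]
The set $\{u\geq M\}$ is compact in $U\setminus\{\alpha=0\}$, so $\int_{\{u>M\}}dd^cu\wedge\omega^{n-1}\leq0$. This follows from Stokes' theorem for regular values $M$, and then for all $M$ by approximation.

Now let $t\to0$. Fatou's lemma, the $L^p$ bound for $\omega^n$ and \eqref{eq-error} give
\[
\int_{\{u_k>M\}}\tfrac12\tr_{\omega_k}\omega_0\ \omega_k^n\leq n\int_{\{u_k\geq M\}}\omega_k^n+\delta_k,\qquad\delta_k:=n\sum b_i\,E_i\cdot P^{n-1}.
\]
Applying this to a sequence of levels decreasing to $M$ yields \eqref{eq-level}. Since $|\Delta|\leq K_{Y/Y_0}+CB$ with $C$ independent of $k$, Lemma \ref{lem-fujita} shows that $\delta_k\to0$.

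\medskip
\emph{Step 4: There is $M$, independent of $k$, with $\int_{\{u_k>M\}}e^{c\psi_k}\mu\leq\delta_k$.}
\medskip

\noindent
From now on all constants are independent of $k$. The masses in \eqref{eq-MA-limit} lie between $\frac12A_1^n$ and $\operatorname{vol}(G+A_0)$. The $\psi_k$ are $\theta_1$-plurisubharmonic on $Y_0$, so $\int(\sup\psi_k-\psi_k)\,\mu\leq C$. By Jensen's inequality, $|\sup\psi_k|\leq C$.

Consider a point where $\tr_{\omega_k}\omega_0\leq2n+2$. There $\omega_0\leq(2n+2)\,\omega_k$, and so $\omega_0^n\leq Ce^{c\psi_k}\mu$. By \eqref{eq-klt} the point lies in a fixed compact subset of $U$, and $\psi_k\geq-C$ at this point. Also $|\alpha|_{\omega_k}\leq C|\alpha|_{\omega_0}$ there. Hence $u_k\leq M$ at all such points, for a suitable $M$. For this $M$, the bracket in \eqref{eq-level} is at least $1$ on $\{u_k>M\}$, which proves the claim.

\medskip
\emph{Step 5: Conclusion.}
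\medskip

\noindent
Pass to a subsequence such that $\sum\delta_k<\infty$ and such that $\psi_k$ converges, in $L^1$ and almost everywhere, to a $\theta$-plurisubharmonic function $\psi_\infty$. By Step 4, at almost every point we have $u_k\leq M$ for all large $k$. Since $|\alpha|^2_{\omega_0}\leq(\tr_{\omega_0}\omega_k)^r|\alpha|^2_{\omega_k}$, it follows that
\[
\Phi:=\Big(|\alpha|^2_{\omega_0}\,e^{\phi-(1-c)\psi_\infty}\Big)^{1/r}\leq e^{M/r}\liminf_{k\to\infty}\tr_{\omega_0}\omega_k
\]
almost everywhere. The integrals $\int_U\omega_k\wedge\omega_0^{n-1}$ are bounded, because they are non-pluripolar masses of closed positive currents in bounded cohomology classes on $Y_0$ \cite[\S1]{BEGZ10}. By Fatou's lemma, $\int_U\Phi\,\omega_0^n<\infty$.

Near a general point of $E=\{z=0\}$ we have
\[
|\alpha|^2_{\omega_0}\geq C^{-1}|z|^{2\lambda(E)},\qquad e^{-\psi_\infty}\geq C^{-1}|z|^{-2\sigma_E(G)} .
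\]
Up to powers of $|\log|z||$, the function $e^\phi$ is comparable to $|z|^{2\ord_EB'}$ and the density of $\omega_0^n$ is comparable to $|z|^{-2}$. The integrability of $\Phi$ therefore forces
\[
\lambda(E)+\ord_EB'-(1-c)\,\sigma_E(G)\geq0 .
\]
Letting first $c$ and then $B'$ tend to zero, we obtain the proposition.
\end{proof}

\subsection{An inequality of Bogomolov--Sommese type}

\begin{lem}\label{lem-BS}
Let $Z$ be a smooth projective variety of dimension $m>r$, let $D$ be a reduced simple normal crossing divisor, and let $\cL\subseteq\Omega_Z^r(\log D)$ be an invertible subsheaf which is generically generated by a decomposable form. Let $L$ and $P$ be nef $\Q$-divisors such that $c_1(\cL)+P-L\equiv\Gamma$ for an effective $\Q$-divisor $\Gamma$. Then
\[
m\,P\cdot L^{m-1}\geq(m-r)\,L^m .
\]
\end{lem}

\begin{proof}
We first reduce to $D=\Gamma=0$. Choose $A'$ such that $A'$ and $A'+D$ are ample. Given an integer $e>0$, take a generically finite cover by a smooth projective variety $Z'$ on which the pull-backs of $\Gamma$ and $\frac1eD$ are integral and the preimage of $D$ has simple normal crossings. Then $\cL(-\Gamma-\frac1eD)$ is a subsheaf of $\Omega^r_{Z'}$. Its class is the difference of the nef classes $L+\frac1eA'$ and $P+\frac1e(A'+D)$. The inequality for these data gives the required one as $e\to\infty$. So let $D=\Gamma=0$. Adding the same small ample class to $L$ and $P$, we may also assume that both are ample.

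Choose K\"ahler forms $\omega_L\in c_1(L)$ and $\theta\in c_1(P)$, and a metric $h$ on $\cL$ with curvature $\omega_L-\theta$. Let $\beta$ be the section of $\Omega_Z^r\otimes\cL^{-1}$ given by the inclusion. Consider the semipositive $(m-1,m-1)$-form
\[
\Xi:=i^{r^2}\beta\wedge\bar\beta\;h^{-1}\wedge\theta^{m-r-1}.
\]
For $t>0$ the Aubin--Yau theorem gives a K\"ahler form $\omega=\omega_L+dd^c\varphi$ with
\[
\omega^m=e^\varphi\,(\Xi\wedge\theta+t\,\theta^m).
\]
Put $d\sigma:=e^\varphi\,\Xi\wedge\theta\leq\omega^m$ and $I:=\int_Zd\sigma\leq L^m$. By Jensen's inequality and the compactness of normalised $\omega_L$-plurisubharmonic functions, $\sup\varphi$ is bounded above independently of $t$. Hence $I\to L^m$ as $t\to0$.

The metric $he^{-\varphi}$ has curvature $\omega-\theta$. Let $\partial'$ be the $(1,0)$-part of the induced Chern connection on $\cL^{-1}$. As in \cite{Dem02},
\[
dd^c(e^\varphi\,\Xi)=e^\varphi\,\Xi\wedge(\omega-\theta)+\tfrac{1}{2\pi}\,i^{(r+1)^2}\partial'\beta\wedge\overline{\partial'\beta}\;e^\varphi h^{-1}\wedge\theta^{m-r-1}.
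\]
The last term is non-negative, so $\int e^\varphi\,\Xi\wedge\omega\leq I$. Where $\beta\neq0$, its kernel $V$ has dimension $m-r$, and the inequality between arithmetic and harmonic means gives
\[
\frac{\Xi\wedge\omega}{\Xi\wedge\theta}=\frac{\tr_{\theta|_V}(\omega|_V)}{m-r}\geq\frac{m-r}{\tr_{\omega|_V}(\theta|_V)}\geq\frac{m-r}{\tr_\omega\theta}.
\]
By the Cauchy--Schwarz inequality,
\[
I\geq(m-r)\int_Z\frac{d\sigma}{\tr_\omega\theta}\geq\frac{(m-r)\,I^2}{\int_Z\tr_\omega\theta\,d\sigma}\geq\frac{(m-r)\,I^2}{m\,P\cdot L^{m-1}} .
\]
Letting $t\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nef-part}]
Apply \eqref{eq-fujita} to $G=K_X-f+\frac12A$ on a resolution of $X$, with $k$ so large that $\frac12A-\frac1kA_0$ is big. Put $Y=Y_k$ and $P=M_k/k$. Then $P$ is nef and big, and $K_X-f+A-P$ is numerically equivalent to an effective $\Q$-divisor $N$.

We may assume that $F_k$ and the exceptional divisors of $Y\to X$ are supported on a simple normal crossing divisor $D$. By the definition of $\lambda$, the form $\alpha$ embeds
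\[
\cL:=\cO_Y\Big(f+\sum_{E\subseteq D}\lambda(E)E\Big)
\]
into $\Omega^r_Y(\log D)$. By Proposition \ref{prop-sigma} and \eqref{eq-fujita}, the class
\[
c_1(\cL)+P-K_X\equiv\Big(\sum_{E\subseteq D}\lambda(E)E-\tfrac1kF_k\Big)+\tfrac12A+\tfrac1kA_0
\]
is represented by an effective $\Q$-divisor.

To prove \eqref{eq-nef-part} we may assume that $m>r$ and that $H$ is very ample. Let $Z\subseteq Y$ be the intersection of the pull-backs of $n-m$ general members of $|H|$. The restriction of $\alpha$ to $Z$ is non-zero, since the tangent space of $Z$ at a general point is a general $m$-plane. Lemma \ref{lem-BS} on $Z$, with $L=K_X|_Z$, gives \eqref{eq-nef-part}.
\end{proof}

\section{A quantitative Hodge index theorem}\label{sec-hodge}

\begin{notation}\label{not-theta}
Let $Y$ be a smooth projective variety of dimension $n$, let $2\leq m\leq n$, and let $K,H$ be nef classes with
\[
a_j:=K^{m-j}\cdot H^{n-m+j}>0\qquad(0\leq j\leq m).
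\]
Put $l:=m-2$ and $\Theta_j:=K^{l-j}\cdot H^{n-m+j}$ for $0\leq j\leq l$. Let $b_0,\dots,b_l$ be positive numbers, put $b_{l+1}:=0$, and assume that
\begin{equation}\label{eq-hyp}
b_jb_{j+2}\leq\frac{m}{m+1}\,b_{j+1}^2\quad(0\leq j<l),\qquad\qquad b_1a_1\leq\frac{m+2}{m}\,b_0a_0 .
\end{equation}
Set $\Theta:=\sum b_j\Theta_j$. On $N^1(Y)_\R$ we define
\[
q(D,D'):=D\cdot D'\cdot\Theta,\qquad x(D):=\frac{q(D,K)}{q(K)},\qquad u_j(D):=\frac{D\cdot K\cdot\Theta_j}{a_j},
\]
and we let $\cC:=\{D\mid q(D)\geq0,\ x(D)\geq0\}$.
\end{notation}

\begin{prop}\label{prop-hodge}
Every $D\in N^1(Y)_\R$ satisfies
\begin{equation}\label{eq-hodge}
\big(u_0(D)-x(D)\big)^2\leq\Big(\frac{m+2}{m}\Big)^2\Big(x(D)^2-\frac{q(D)}{q(K)}\Big).
\end{equation}
In particular, $q$ has exactly one positive eigenvalue. The linear form
\[
\ell:=\frac{m\,u_0+2x}{m+2}
\]
satisfies $\ell(K)=1$ and is non-negative on pseudo-effective classes, and
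\begin{equation}\label{eq-ell}
\ell(D)\geq\max\Big\{0,\ \frac{m}{m+1}\,u_0(D)\Big\}\qquad\text{for all }D\in\cC .
\end{equation}
\end{prop}

\begin{proof}
For $D\in\cC$, inequality \eqref{eq-hodge} gives $-2x\leq m\,u_0\leq2(m+1)x$, and \eqref{eq-ell} follows. The other assertions are clear once \eqref{eq-hodge} is known. To prove \eqref{eq-hodge}, fix $D$ and put, for $0\leq j\leq l$,
\[
u_j:=u_j(D),\quad v_j:=u_j^2-\frac{D^2\cdot\Theta_j}{a_j},\quad\mu_j:=\frac{a_ja_{j+2}}{a_{j+1}^2},\quad w_j:=b_ja_j,\quad\kappa_j:=\frac{w_{j+1}}{w_j},
\]
where $w_{l+1}=0$.

\medskip
\emph{Step 1: The Hodge index theorem for each $\Theta_j$.}
\medskip

\noindent
The intersection form of $\Theta_j$ is negative semidefinite on the orthogonal complement of $K$. This complement contains $D':=D-u_jK$ and $H':=\frac{a_j}{a_{j+1}}H-K$, and
\[
D'^2\cdot\Theta_j=-a_jv_j,\qquad H'^2\cdot\Theta_j=-a_j(1-\mu_j).
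\]
Thus $v_j\geq0$ and $\mu_j\leq1$. For $j<l$ we also have $D'\cdot H'\cdot\Theta_j=a_j(u_{j+1}-u_j)$, so that
\begin{equation}\label{eq-step}
(u_{j+1}-u_j)^2\leq(1-\mu_j)\,v_j .
\end{equation}
The hypotheses \eqref{eq-hyp} say that
\begin{equation}\label{eq-kappa}
\kappa_j\mu_j\geq\big(1+\tfrac1m\big)\kappa_{j+1}\quad(j<l),\qquad\kappa_0\leq1+\tfrac2m .
\end{equation}
In particular the $\kappa_j$ decrease. Hence so do the numbers
\[
S_j:=\frac{w_j+\dots+w_l}{w_j}=1+\kappa_j+\kappa_j\kappa_{j+1}+\cdots,
\]
which satisfy $S_l=1$ and $S_j=1+\kappa_jS_{j+1}$.

\medskip
\emph{Step 2: Adding the $\Theta_j$ one at a time.}
\medskip

\noindent
Put
\[
x_j:=\frac{\sum_{i\geq j}w_iu_i}{\sum_{i\geq j}w_i},\qquad s_j:=x_j^2-\frac{\sum_{i\geq j}w_i(u_i^2-v_i)}{\sum_{i\geq j}w_i}.
\]
Then $x_0=x(D)$ and $s_0=x(D)^2-q(D)/q(K)$. Define $\gamma_l:=0$ and, for $j<l$,
\[
\tau_j:=\kappa_j\mu_j-\gamma_{j+1},\qquad\gamma_j:=\frac{\kappa_j}{1+\tau_j}.
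\]
By \eqref{eq-kappa} and descending induction, $\tau_j\geq0$ and $0<\gamma_j\leq\kappa_j$ for $j<l$. Let $\beta_j:=1+(\gamma_j-1)S_j$. We claim that
\begin{equation}\label{eq-tail}
s_j\geq0,\qquad\beta_j\geq0,\qquad(u_j-x_j)^2\leq\beta_js_j .
\end{equation}
For $j=l$ this is clear, as $x_l=u_l$, $s_l=v_l$ and $\beta_l=0$. Assume it for $j+1$, and put
\[
p:=1/S_j,\qquad y:=u_j-x_{j+1},\qquad R:=p\,v_j+(1-p)\,s_{j+1}\geq0 .
\]
Since $x_j=pu_j+(1-p)x_{j+1}$, we have
\[
u_j-x_j=(1-p)\,y,\qquad s_j=R-p(1-p)\,y^2 .
\]
By \eqref{eq-step} and the induction hypothesis, $|y|\leq\sqrt{(1-\mu_j)v_j}+\sqrt{\beta_{j+1}s_{j+1}}$. The Cauchy--Schwarz inequality gives
\[
p(1-p)\,y^2\leq\Lambda R,\qquad\text{where}\quad\Lambda:=(1-p)(1-\mu_j)+p\,\beta_{j+1}\geq0 .
\]
Using $pS_{j+1}=(1-p)/\kappa_j$, we compute
\[
1-\Lambda=(1-p)\Big(\mu_j+\frac{1-\gamma_{j+1}}{\kappa_j}\Big)=\frac{1-p}{\gamma_j}>0 .
\]
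Therefore $s_j\geq(1-\Lambda)R\geq0$ and $\beta_j=\gamma_j\Lambda/p\geq0$. Finally,
\[
(u_j-x_j)^2\leq\frac{1-p}{p}\,\Lambda R\leq\frac{(1-p)\Lambda}{p(1-\Lambda)}\,s_j=\beta_js_j ,
\]
which proves \eqref{eq-tail}.

\medskip
\emph{Step 3: We have $\beta_0\leq(1+2/m)^2$.}
\medskip

\noindent
We first show by descending induction that
\begin{equation}\label{eq-tau}
\tau_j\geq\frac2m\cdot\frac{S_{j+1}-1}{S_{j+1}+1}\qquad(0\leq j<l).
\end{equation}
For $j=l-1$ the right hand side is zero. Let $j<l-1$. As the right hand side of \eqref{eq-tau} is always at most $1$, the induction hypothesis gives $\frac{\tau_{j+1}}{1+\tau_{j+1}}\geq\frac1m\cdot\frac{S_{j+2}-1}{S_{j+2}+1}$. Together with \eqref{eq-kappa}, this yields
\[
\tau_j\geq\kappa_{j+1}\Big(\frac1m+\frac{\tau_{j+1}}{1+\tau_{j+1}}\Big)\geq\frac2m\cdot\frac{\kappa_{j+1}S_{j+2}}{S_{j+2}+1}=\frac2m\cdot\frac{S_{j+1}-1}{S_{j+2}+1}.
\]
Since $S_{j+2}\leq S_{j+1}$, we obtain \eqref{eq-tau}.

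If $\kappa_0\leq1$, then $\gamma_0\leq1$ and $\beta_0\leq1$. Otherwise $l\geq1$ and $0<\kappa_0-1\leq2/m$, so \eqref{eq-tau} gives
\[
1+\tau_0\geq1+(\kappa_0-1)\,\frac{S_1-1}{S_1+\kappa_0}=\frac{S_0}{S_1+\kappa_0}.
\]
Hence $\gamma_0S_0\leq\kappa_0(S_1+\kappa_0)=S_0-1+\kappa_0^2$, that is, $\beta_0\leq\kappa_0^2\leq(1+2/m)^2$. Now \eqref{eq-hodge} follows from \eqref{eq-tail} with $j=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-A} and Theorem \ref{thm-B}}\label{sec-proofs}

In this section $X$ is a log terminal projective variety of dimension $n$, the divisor $K:=K_X$ is nef of numerical dimension $\nu$, and $2\leq m\leq\nu$. Let $H$ be a nef and big Cartier divisor. Then the numbers $a_j=K^{m-j}\cdot H^{n-m+j}$ are positive for $0\leq j\leq m$. For $t=(t_1,\dots,t_{n-2})\in\R^{n-2}_{>0}$ put
\[
\Theta^{(m)}(t):=\sum_{j=0}^{m-2}e_{m-2-j}(t)\;K^{m-2-j}\cdot H^{n-m+j},
\]
where $e_i$ is the $i$-th elementary symmetric polynomial, and $e_{-1}=0$. This is the part of $\prod(t_iK+H)$ of degree at most $m-2$ in $K$. All our inequalities follow from the next statement.

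\begin{prop}\label{prop-key}
If $e_{m-3}(t)\,a_1\leq\frac{m+2}{m}\,e_{m-2}(t)\,a_0$, then $\MY_m(X)\cdot\Theta^{(m)}(t)\geq0$.
\end{prop}

\subsection{Proof of Proposition \ref{prop-key}}

The hypothesis becomes strict when $t$ is multiplied by a number greater than $1$. By continuity we may therefore assume that $t$ is rational. A small $\Q$-factorialisation of $X$ \cite{BCHM10} is an isomorphism over the locus where $X$ has quotient singularities. The complement of this locus has codimension at least three, so the numbers in question do not change, and we may assume that $X$ is $\Q$-factorial.

Put $\Theta=\Theta^{(m)}(t)$ and $b_j=e_{m-2-j}(t)$. Newton's inequalities give $e_{i-1}e_{i+1}\leq\frac{i}{i+1}e_i^2$, so \eqref{eq-hyp} holds. We can thus use Notation \ref{not-theta} and Proposition \ref{prop-hodge} on any resolution of $X$. In particular, $\cC$ is a convex cone and $q(D,D')\geq0$ for $D,D'\in\cC$. We have to show that
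\begin{equation}\label{eq-goal}
2\ch_2(X)\cdot\Theta\leq\frac{q(K)}{m+1}.
\end{equation}

Let $\cE=\Omega_X^{[1]}\oplus\cO_X$ be Simpson's Higgs sheaf, on which a vector field $v$ acts by $(\xi,g)\mapsto(0,\xi(v))$. Every non-zero saturated Higgs subsheaf of $\cE$ contains $\cO_X$. It is therefore of the form $\cF\oplus\cO_X$ with $\cF\subseteq\Omega_X^{[1]}$ saturated.

\medskip
\emph{Step 1: There is a filtration $0=\cE_0\subsetneq\dots\subsetneq\cE_k=\cE$ by saturated Higgs subsheaves such that $r_i:=\rk(\cE_i/\cE_{i-1})$ and $\eta_i:=c_1(\cE_i/\cE_{i-1})/r_i$ satisfy}
\begin{equation}\label{eq-filtration}
2\ch_2(X)\cdot\Theta\leq\sum_{i=1}^kr_i\,q(\eta_i),\qquad\qquad\eta_i-\eta_{i+1}\in\cC\quad(1\leq i<k).
\end{equation}

\noindent
Let $d=n-m$ and let $p\colon W=\mathbb{P}(\cO_X^{\oplus d}\oplus\cO_X(H))\to X$ be the projective bundle of quotients. Its tautological class $\zeta$ is nef, and $p_*\zeta^{d+j}=H^j$ for $j\geq0$. Hence
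\[
\Theta_W:=p^*H^d\cdot\prod_{i=1}^{n-2}(\zeta+t_i\,p^*K)
\]
is a product of $\dim W-2$ nef classes, and $p_*\Theta_W=\Theta$. The $\Q$-Chern classes are computed in orbifold charts outside a subset of codimension three, so they commute with the smooth pull-back $p^*$. In particular, $\ch_2(p^*\cE)\cdot\Theta_W=\ch_2(X)\cdot\Theta$.

Consider the Harder--Narasimhan filtration of the Higgs sheaf $p^*\cE$ with respect to $p^*K\cdot\Theta_W$. By uniqueness it is invariant under the torus $(\C^*)^d$, which acts on $W$ over $X$ with a dense orbit in each fibre. So the rational maps from $W$ to the Grassmann bundles of $\cE$ which it defines are constant on general fibres. The filtration is therefore the pull-back of a filtration of $\cE$ by saturated Higgs subsheaves. Lemma \ref{lem-BG} gives the first assertion in \eqref{eq-filtration}, and the numbers $x(\eta_i)$ decrease strictly.

If $q(\eta_i-\eta_{i+1})<0$ for some $i$, we omit $\cE_i$. By \eqref{eq-merge} this increases $\sum r_iq(\eta_i)$, and the slopes still decrease strictly. After finitely many omissions, the second assertion holds as well.

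\medskip
\emph{Step 2: Zariski decompositions with respect to $q$.}
\medskip

\noindent
For $0\leq i\leq k$ put
\[
g_i:=K-c_1(\cE_i)=\sum_{j>i}r_j\eta_j,\qquad\rho_i:=m+1-\rk\cE_i .
\]
The $g_i$ are pseudo-effective by Notation \ref{not-alpha}. Let $A$ be an ample $\Q$-divisor. We claim that on some resolution of $X$ we can write $g_i+A\equiv P_i+N_i$ for all $i$, with $N_i$ effective and $P_i$ pseudo-effective, so that
\begin{itemize}
\item[(a)] $q(P_i,\,\cdot\,)\geq0$ on pseudo-effective classes, $q(P_i)>0$ and $q(P_i,N_i)=0$;
\item[(b)] $\ell(P_i)\geq\rho_i/(m+1)$.
\end{itemize}

For $i=0$ take $P_0=K+A$. For $i\geq1$ write $\cE_i=\cF_i\oplus\cO_X$, so that $\rho_i=m-\rk\cF_i$. Theorem \ref{thm-nef-part} gives, on a resolution which we may choose independent of $i$, a decomposition $g_i+A\equiv P+\sum n_aE_a$. Here $P$ is nef and big, $u_0(P)\geq\rho_i/m$, the $E_a$ are distinct prime divisors, and $n_a>0$.

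We enlarge $P$ as in Bauer's construction of the Zariski decomposition \cite{Bau09}. Among the classes $P+\sum y_aE_a$ with $0\leq y_a\leq n_a$ which pair non-negatively under $q$ with all the $E_a$, let $P_i$ be one for which $\sum y_a$ is maximal. Distinct prime divisors pair non-negatively under $q$. Hence $P_i$ pairs non-negatively with every prime divisor. For the same reason, $y_a$ could be increased if $y_a<n_a$ and $q(P_i,E_a)>0$. So $N_i=\sum(n_a-y_a)E_a$ satisfies $q(P_i,N_i)=0$. Moreover, $q(P_i)\geq q(P_i,P)\geq q(P)>0$. This proves (a). In particular $P_i\in\cC$, and (b) follows from \eqref{eq-ell} and $u_0(P_i)\geq u_0(P)$.

By (b) we have $\ell(g_1+A)\geq\rho_1/(m+1)$. Letting $A$ tend to zero and using \eqref{eq-filtration} and \eqref{eq-ell}, we find that
\begin{equation}\label{eq-slope}
\ell(\eta_j)\leq\ell(\eta_1)=\frac{1-\ell(g_1)}{r_1}\leq\frac{1}{m+1}\qquad\text{for all }j.
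\end{equation}

\medskip
\emph{Step 3: If $\rho_i>0$, then $\Sigma_i:=\sum_{j>i}r_j\,q(\eta_j)\leq q(P_i)/\rho_i$.}
\medskip

\noindent
We argue by descending induction on $i$. There is nothing to prove for $i=k$, since $\rho_k=m-n\leq0$. Let $i<k$ and $\rho_i>0$. Put $V:=q(P_i)$ and $h_j:=q(\eta_j,P_i)$. The $h_j$ decrease by \eqref{eq-filtration}, and $h_k\geq0$ because $r_k\eta_k=g_{k-1}$ is pseudo-effective. By (a),
\begin{equation}\label{eq-sum}
\sum_{j>i}r_jh_j=q(g_i,P_i)\leq q(g_i+A,P_i)=V .
\end{equation}
Since $q$ has only one positive eigenvalue, $q(D)\leq q(D,P_i)^2/V$ for all $D$. Thus $\Sigma_i\leq\sum_{j>i}r_jh_j^2/V\leq h_{i+1}$. If $h_{i+1}\leq V/\rho_i$, we are done.

Suppose that $h_{i+1}>V/\rho_i$. Then $r_{i+1}<\rho_i$ by \eqref{eq-sum}, so $\rho_{i+1}>0$. Put
\[
D:=P_{i+1}+r_{i+1}\eta_{i+1}\equiv g_i+A-N_{i+1},\qquad\xi:=\eta_{i+1}-\frac{P_{i+1}}{\rho_{i+1}} .
\]
The two expressions for $D$ show that $0\leq q(D,P_i)\leq V$. Hence $q(D)\leq V$, and
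\[
q(\xi,P_i)=\frac{\rho_ih_{i+1}-q(D,P_i)}{\rho_{i+1}}>0 .
\]
If $q(\xi)$ were positive, $\xi$ would therefore lie in the interior of $\cC$, where $\ell$ is positive. But $\ell(\xi)\leq0$ by \eqref{eq-slope} and (b). So $q(\xi)\leq0$. The induction hypothesis and \eqref{eq-merge} now give
\[
\Sigma_i\leq r_{i+1}\,q(\eta_{i+1})+\frac{q(P_{i+1})}{\rho_{i+1}}=\frac{q(D)}{\rho_i}+\frac{r_{i+1}\rho_{i+1}}{\rho_i}\,q(\xi)\leq\frac{V}{\rho_i}.
\]
This completes Step 3.

\medskip
For $i=0$, Steps 1 and 3 give $2\ch_2(X)\cdot\Theta\leq q(K+A)/(m+1)$. Letting $A$ tend to zero proves \eqref{eq-goal}. \qed

\subsection{The inequalities}

From now on $H$ is ample.

\begin{proof}[Proof of Theorem \ref{thm-B}]
By continuity we may assume that $\varepsilon>0$. With $t^\varepsilon:=(\frac1\varepsilon,\dots,\frac1\varepsilon)$ we have
\begin{equation}\label{eq-expand}
(K+\varepsilon H)^{n-2}=\varepsilon^{n-2}\,\Theta^{(m)}(t^\varepsilon)+\sum_{i=m+1}^n\binom{n-2}{i-2}\varepsilon^{n-i}\,K^{i-2}\cdot H^{n-i}.
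\end{equation}
Since $e_{m-3}(t^\varepsilon)/e_{m-2}(t^\varepsilon)=\varepsilon\,\frac{m-2}{n-m+1}$, the hypothesis of Proposition \ref{prop-key} for $t^\varepsilon$ says exactly that $\varepsilon\leq\varepsilon_m(H)$. It remains to see that
\begin{equation}\label{eq-high}
\MY_m(X)\cdot K^{i-2}\cdot H^{n-i}\geq0\qquad(m<i\leq n).
\end{equation}
If $i\leq\nu$, apply Proposition \ref{prop-key} with $i$ in place of $m$ and $t=(T,\dots,T)$, and let $T\to\infty$. This gives $\MY_i(X)\cdot K^{i-2}\cdot H^{n-i}\geq0$. Then \eqref{eq-high} follows from
\[
(i+1)\,\MY_m(X)=(m+1)\,\MY_i(X)+(i-m)K^2 .
\]
If $i>\nu$, then $K^i\cdot H^{n-i}=0$. In this case \eqref{eq-high} follows from Miyaoka's inequality, which says that $3c_2(X)-c_1(X)^2$ is non-negative on every product of $n-2$ ample, hence also of nef, classes \cite[Thm.~1.2]{IMM24}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-C}]
Fix $b>\frac{m}{m+2}\cdot\frac{a_1}{a_0}$. Let $m-3$ of the $t_i$ be equal to $T$ and let the other $n-m+1$ be equal to $b/(n-m+1)$. As $T\to\infty$, the quotient $e_i(t)/T^{m-3}$ tends to $b$ for $i=m-2$, to $1$ for $i=m-3$, and to $0$ for smaller $i$. So Proposition \ref{prop-key} applies for large $T$, and in the limit
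\[
\MY_m(X)\cdot\big(b\,K^{m-2}\cdot H^{n-m}+K^{m-3}\cdot H^{n-m+1}\big)\geq0 .
\]
Now let $b$ decrease to $\frac{m}{m+2}\cdot\frac{a_1}{a_0}$.
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Theorem \ref{thm-A}]
The inequality is the case $m=\nu$ of Theorem \ref{thm-B}. If $X$ has a cover $A\times B$ as in the statement, then $\MY_\nu(X)\equiv0$, because $\MY_\nu(B)$ vanishes in real cohomology.

Conversely, assume that equality holds for some $0<\varepsilon\leq\varepsilon_\nu(H)$. We may suppose that $\varepsilon<\varepsilon_\nu(H)$. Indeed, for a small rational $s>0$ the divisor $H'=H-sK$ is ample, and $K+\varepsilon H$ is proportional to $K+\varepsilon'H'$ with $\varepsilon'=\varepsilon/(1+s\varepsilon)<\varepsilon$. As $K^{\nu+1}\equiv0$, passing from $H$ to $H'$ preserves $K^\nu\cdot H^{n-\nu}$ and decreases $K^{\nu-1}\cdot H^{n-\nu+1}$. Hence $\varepsilon'<\varepsilon_\nu(H')$. We replace $H$ by a Cartier multiple of $H'$ and rescale $\varepsilon'$ accordingly.

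The class $\MY_\nu(X)$ is non-negative on each summand of \eqref{eq-expand} with $m=\nu$, so it vanishes on each of them. Consider the polynomial
\[
F(t):=\MY_\nu(X)\cdot\Theta^{(\nu)}(t).
\]
It vanishes at $t^\varepsilon$, and it is non-negative near $t^\varepsilon$ by Proposition \ref{prop-key}. It has degree at most one in each variable, so it is harmonic. By the minimum principle, $F=0$. The polynomials $e_0,\dots,e_{\nu-2}$ are linearly independent, and we conclude that
\[
\MY_\nu(X)\cdot K^{i-2}\cdot H^{n-i}=0\qquad\text{for all }2\leq i\leq n .
\]
Thus the left hand side of \eqref{eq-star} vanishes for all $\varepsilon$. M\"uller's theorem, as recalled in the introduction, provides the required cover.
\end{proof}

\section{Proof of Theorem \ref{thm-D}}\label{sec-examples}

Let $B$ be a smooth compact ball quotient of dimension $m-1$ and let $C$ be a curve of genus two. Let $W$ be the product of $\nu-m$ curves of genus two and $n-\nu$ elliptic curves; it has dimension $d=n-m$. The variety
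\[
X:=B\times C\times W
\]
has dimension $n$, and $K_X$ is nef of numerical dimension $\nu$. Since $2\ch_2(B)=K_B^2/m$, we have
\[
\MY_m(B\times C)=2K_B\cdot K_C-\tfrac1m\,K_B^2 .
\]

Choose an ample divisor $H_W$ on $W$, and put $H_s:=K_C+sH_W$ and $v:=K_B^{m-1}\cdot K_C\cdot H_W^d>0$. As $s\to\infty$,
\begin{align*}
K_X^m\cdot H_s^d&=\big(m+o(1)\big)\,v\,s^d,\\
K_X^{m-1}\cdot H_s^{d+1}&=\big(d+1+o(1)\big)\,v\,s^d .
\end{align*}
So the formula for $\varepsilon_m$ makes sense for the nef divisor $H_s$, and $\varepsilon_m(H_s)\to\frac{m+2}{m-2}$. Moreover, locally uniformly in $\varepsilon>0$,
\[
\MY_m(X)\cdot(K_X+\varepsilon H_s)^{n-2}=\binom{n-2}{d}(\varepsilon s)^d\,v\,\Big(2-\frac{(m-2)(1+\varepsilon)}{m}+o(1)\Big).
\]
If $d=0$, then $H_s=K_C$ and these formulas hold without error terms. The limit of the last bracket is $\frac{m-2}{m}\big(\frac{m+2}{m-2}-\varepsilon\big)$.

Given $\lambda>1$, the left hand side is therefore negative for $\varepsilon=\lambda\,\varepsilon_m(H_s)$ and large $s$. By continuity, the same holds for an ample $\Q$-divisor $H$ close to $H_s$. The class $\varepsilon_m(H)H$ does not change when $H$ is rescaled, so we may take $H$ integral. This proves Theorem \ref{thm-D}. \qed

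\begin{rem}
If $m=\nu$, then $W$ is an Abelian variety and all the error terms vanish. The nef divisor $H_s$ then gives equality in Corollary \ref{cor-C}, so the constant there is optimal as well. It also gives equality in \eqref{eq-star} at $\varepsilon=\varepsilon_\nu(H_s)$, although $\MY_\nu(X)\not\equiv0$. Hence the characterisation of equality in Theorem \ref{thm-A} needs $H$ to be ample; ampleness of $K_X+\varepsilon H$ is not enough.
\end{rem}

We leave the classification of these boundary cases open.

\begin{ques}
Let $\nu\geq3$, and let $H$ be nef with $K_X+H$ ample. Suppose that \eqref{eq-star} is an equality at $\varepsilon=\varepsilon_\nu(H)$ and that $\MY_\nu(X)\not\equiv0$. Does $X$ have a finite quasi-\'etale cover which is the product of a ball quotient of dimension $\nu-1$ and an Abelian scheme over a curve?
\end{ques}

\end{document}
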